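# The low-density Lorentz gas on weak model sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lorentz gas describes a point particle moving among fixed spherical scatterers. Marklof and Strömbergsson established its Boltzmann–Grad limit for regular model sets with Euclidean internal space. We remove both restrictions. The limit exists, and has a Markovian description, for every weak model set of positive maximal or minimal density, whatever its internal group. The same holds for every Besicovitch almost periodic subset of a Meyer set that has positive density. In all these cases the limiting probability of a free path longer than $\xi$ is asymptotic to $C/\xi$, with a positive constant $C$ given by a sum over corridors. For the visible lattice points we identify the limit and compute $C$.

## 1 Introduction

Let $\mathcal P\subset\mathbb R^d$, $d\ge2$, be uniformly discrete, and place a hard sphere of radius $\rho$ at each of its points. A particle that is reflected elastically by these spheres has free paths of length about $\rho^{1-d}$. The problem of the Boltzmann–Grad limit, which goes back to Lorentz, is to decide whether its trajectory converges on this scale as $\rho\to0$, and to describe the limit.

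For Poisson configurations the limit obeys the linear Boltzmann equation [BBS83]. For lattices the free path lengths have a heavy tail [BGW98], and a different process appears. It was constructed by Marklof and Strömbergsson [MS10, MS11a], see also [CG10], and its tail asymptotics were determined in [MS11b]. The memoir [MS24] reduces the convergence problem to six hypotheses on $\mathcal P$. They have been verified for Poisson realisations, periodic sets and regular Euclidean model sets [MS24], and for finite unions of lattices [PS23].

Many familiar aperiodic sets are missing from this list. Limit-periodic structures such as the chair tiling have a $p$-adic internal group [BMS98]. The visible lattice points have a profinite internal group and a window without interior, and they contain arbitrarily large holes [BMP00]. For such adelic examples El-Baz [EB17] obtained the limit law of the first free path, leaving open the convergence of the trajectory. Concerning long flights in quasicrystals, Wennberg [We12] observed power laws numerically, and the limit law for regular Euclidean model sets was identified in [MS14]. To our knowledge, its tail asymptotics have not been established even for that class.

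We settle both questions for a class of sets that includes all weak model sets of extremal density.

- We prove convergence of the trajectory to a random flight process (Theorem 1).
- We prove that the tail of the free path length is asymptotic to $C/\xi$ with $0<C<\infty$, so that the linear Boltzmann equation never applies (Theorem 2).
- For the visible lattice points we show that no hidden variable is needed for the Markov property, and we evaluate $C$ (Theorem 3).

Weak model sets of maximal density are generic for their Mirsky measure under translations. This was shown by Keller and Richard [KR18] through semicontinuity, and by Baake, Huck and Strungaru [BHS17] through approximation with regular windows. We need the corresponding statement for averages over expanding spheres, uniformly in the scatterer from which the particle starts. We obtain it by approximation in density, a device used for related questions in [MS15, EB17].

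Section 2 fixes the setting and states the results that we quote. Section 3 contains the main theorems, and Section 4 the examples. The remaining proofs occupy Sections 5–8. We close with some open questions.

## 2 The setting

### 2.1 Assumptions and notations

1. $G=\mathbb R^d$ with $d\ge2$ consists of row vectors $x=(x_1,x_\perp)$. Lebesgue measure is written $m_G$ or $|\cdot|$. By $B_T$ we denote the open ball of radius $T$ about $0$, and by $\omega$ the uniform probability measure on $S^{d-1}$. We put $Z_\xi=\{x:0<x_1<\xi,\ |x_\perp|<1\}$.
2. $H$ is a locally compact second countable abelian group, and $\mathscr L\subset G\times H$ is a cocompact lattice that projects injectively to $G$ and densely to $H$. The Haar measure $m_H$ is normalised such that $\mathscr L$ has covolume one.
3. For $\ell=(\ell_G,\ell_H)\in\mathscr L$ and $p=\ell_G$ we write $p^\star=\ell_H$ and $f^\star(p)=f(p^\star)$. A relatively compact set $A\subset H$ defines the weak model set $\Lambda(A)=\{p:p^\star\in A\}$, which is uniformly discrete.
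4. We fix rotations $R(v)$ with $vR(v)=e_1$ that depend smoothly on $v\in S^{d-1}$ away from one point. Throughout,
$$L=\rho^{1-d},\qquad g_{\rho,v}=R(v)\operatorname{diag}(\rho^{d-1},\rho^{-1},\dots,\rho^{-1}).$$
Matrices act on $G\times H$ through the first factor.
5. Point sets are identified with their counting measures. The symbol $\Rightarrow$ denotes convergence in distribution for the vague topology.

### 2.2 Known facts

**(F1)** As $T\to\infty$, the measures $T^{-d}\sum_{\ell\in\mathscr L}\delta_{(\ell_G/T,\ell_H)}$ converge vaguely to $m_G\times m_H$ [Sc98, Mo02].

**(F2)** The law of a random measure $\Theta$ is determined by the laws of $\Theta(\psi)$ for nonnegative $\psi\in C_c$. Convergence in distribution can be tested on these variables, or on the numbers $\mathbb E e^{-\Theta(\psi)}$. Tightness can be tested on the masses of compact sets [Ka17, Ch. 4].

**(F3)** Let $\mathscr M$ be any full lattice in $\mathbb R^d\times\mathbb R^m$, and let $v$ have a law $\lambda\ll\omega$. As $\rho\to0$, the lattice $\mathscr Mg_{\rho,v}$ converges in distribution in the space of lattices. The limit law is independent of $\lambda$ and invariant under $\mathrm{SL}(d,\mathbb R)$. This is proved in [MS14, Sec. 4], using theorems of Ratner and Shah.

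### 2.3 The Lorentz process

Let $(q,v)$ have an absolutely continuous law on $G\times S^{d-1}$. Start the particle at $Lq$ with velocity $v$, and measure space and time in units of $L$. We call the result the *rescaled Lorentz process*. Its successive free path lengths are denoted $\xi_j^{(\rho)}$, and its outgoing velocities $v_j^{(\rho)}$.

A *marking* is a map $\varsigma$ from $\mathcal P$ to a compact metric space $\Sigma$. The configuration seen from a scatterer $q\in\mathcal P$ is
$$\Xi_{q,\rho}=\sum_{p\in\mathcal P\setminus\{q\}}\delta_{((p-q)g_{\rho,v},\,\varsigma(p))}.$$
The set $\mathcal P$ is *admissible* if there are a marking, a number $c>0$, a probability measure $\mathsf m$ on $\Sigma$, and point processes $\Xi_h$ on $G\times\Sigma$, continuous in law in $h\in\Sigma$, with the following properties.

- **[P1]** $T^{-d}\sum_{p\in\mathcal P}\delta_{(p/T,\varsigma(p))}\to c\,m_G\times\mathsf m$ vaguely.
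- **[P2]** If $v$ has a law $\lambda\ll\omega$ and $T\ge1$, then $\Xi_{q,\rho}\Rightarrow\Xi_{\varsigma(q)}$ as $\rho\to0$, uniformly in $q\in\mathcal P\cap B_{TL}$.
- **[P3]** For every bounded Borel set $B\subset G$,
$$\lim_{\xi\to\infty}\limsup_{\rho\to0}\,(m_G\times\omega)\{(q,v):q\in B,\ (\mathcal P-Lq)g_{\rho,v}\cap Z_\xi=\emptyset\}=0.$$
- **[Q1]** The law of $\Xi_h$ is invariant under the rotations fixing $e_1$.
- **[Q2]** Almost surely, no two points of $\Xi_h$ have the same first coordinate.
- **[Q3]** The probability that $\Xi_h$ misses $(x+B_r)\times\Sigma$ tends to zero as $r\to\infty$, uniformly in $x$ and $h$.

In [MS24], a set of scatterers of density zero may be excluded from [P2]. We will not need this.

**Theorem A** ([MS24, Thms. 1.1, 1.2]). *If $\mathcal P$ is admissible, then the rescaled Lorentz process converges in distribution to a random flight process. Let $\varsigma_j^{(\rho)}$ be the mark of the $j$-th scatterer that is hit. Then $(\xi_j^{(\rho)},\varsigma_j^{(\rho)},v_j^{(\rho)})_j$ converges in distribution to a second-order Markov process, whose transition densities do not depend on the initial law.*

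### 2.4 The objects of interest

For a function $w$ on the projection of $\mathscr L$ to $G$, let
$$\|w\|=\limsup_{T\to\infty}\frac1{|B_T|}\sum_{p\in B_T}|w(p)|.$$
By (F1) we have $\|f^\star\|=\|f\|_1$ for $f\in C_c(H)$.

**Definition 2.1.** A set $\mathcal P$ is *approximable* if $\mathcal P\subset\Lambda(K)$ for some compact $K\subset H$, and $\inf_{f\in C_c(H)}\|1_{\mathcal P}-f^\star\|=0$.

By Lemma 5.1, the approximating functions converge in $L^1(H)$ to the indicator of a Borel set $W\subset K$. We call $W$ the *window* of $\mathcal P$. The density of $\mathcal P$ is $c=m_H(W)$.

## 3 Main results

### 3.1 The limit lattice

All limit objects are derived from one random lattice, which does not depend on the window.

**Proposition 3.1** (Limit lattice). *There is a random discrete subgroup $\mathscr L_\infty\subset G\times H$ with the following properties.*

a) *If $v$ has a law $\lambda\ll\omega$, then $\mathscr Lg_{\rho,v}\Rightarrow\mathscr L_\infty$. The law of $\mathscr L_\infty$ is $\mathrm{SL}(d,\mathbb R)$-invariant.*

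b) *For Borel functions $\psi\ge0$ we have $\mathbb E\sum_{\ell\in\mathscr L_\infty\setminus\{0\}}\psi(\ell)\le\int\psi\,d(m_G\times m_H)$.*

c) *Almost surely, $\mathscr L_\infty$ is cocompact, has covolume one, and projects densely to $H$.*

Given a window $W$, define for $h\in K$
$$\Xi_h=\sum_{\ell\in\mathscr L_\infty\setminus\{0\}}1_W(h+\ell_H)\,\delta_{(\ell_G,\,h+\ell_H)},\qquad \Xi=\sum_{z\in y+\mathscr L_\infty}1_W(z_H)\,\delta_{z_G}.\tag{1}$$
Here, conditionally on $\mathscr L_\infty$, the point $y$ is Haar distributed on the torus $(G\times H)/\mathscr L_\infty$. Thus the conditional law of $\Xi$ is the Mirsky measure of $(\mathscr L_\infty,W)$ in the sense of [KR18].

### 3.2 Kinetic results

**Theorem 1** (Boltzmann–Grad limit). *Let $\mathcal P$ be approximable with density $c>0$.*

a) *$\mathcal P$ is admissible, with $\Sigma=K$, $\varsigma(p)=p^\star$, $\mathsf m=c^{-1}m_H|_W$ and $\Xi_h$ as in (1). Hence all conclusions of Theorem A hold.*

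b) *If $(q,v)$ has an absolutely continuous law, then $(\mathcal P-Lq)g_{\rho,v}\Rightarrow\Xi$.*

A *corridor* of $\Xi$ is an open slab $S=\{x:\alpha<x\cdot n<\beta\}$, $|n|=1$, that contains no point of $\Xi$ and is maximal among such slabs with normal $\pm n$. Its width is $w(S)=\beta-\alpha$. We write $\bar\xi=1/(c|Z_1|)$ for the mean free path, and
$$\beta_d=\frac{\Gamma(d/2)}{\sqrt\pi\,\Gamma((d-1)/2)}.$$

**Theorem 2** (Long flights). *Let $\mathcal P$ be approximable with density $c>0$. For every absolutely continuous initial law,*
$$F(\xi):=\lim_{\rho\to0}\mathbb P\big(\xi_1^{(\rho)}>\xi\big)=\mathbb P\big(\Xi(Z_\xi)=0\big)\le\frac{\bar\xi}{\bar\xi+\xi}.$$
*Moreover,*
$$\lim_{\xi\to\infty}\xi F(\xi)=C:=\beta_d\,\mathbb E\sum_{S\supset B_1}\big(w(S)-2\big),\qquad 0<C\le\bar\xi.$$
*The sum extends over the corridors of $\Xi$ that contain $B_1$. Almost surely, it receives contributions only from normals parallel to the $G$-component of a nonzero vector of the dual lattice $\mathscr L_\infty^\perp$.*

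**Corollary 1.** *Theorems 1 and 2 apply to each of the following sets, provided that its density is positive.*

a) *Every weak model set of maximal or minimal density along $(B_T)$, and in particular every regular model set.*

b) *The set $\Lambda(A-h)$, for any relatively compact Borel set $A\subset H$ and almost every $h\in H$.*

c) *Every Besicovitch almost periodic subset of a Meyer set.*

The corollary is proved in Section 4.

### 3.3 Remarks and comments

**Remark 3.2.** Under the linear Boltzmann equation, free path lengths are exponentially distributed. Theorem 2 excludes this for every set in Corollary 1.

**Remark 3.3.** By [MS24, Sec. 1.2], the function $-\bar\xi F'(\xi)$ is the tail of the averaged law of the distance between consecutive collisions. It is non-increasing, so the monotone density theorem shows that it is asymptotic to $C\bar\xi/\xi^2$. The second moment of that law therefore diverges logarithmically.

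**Remark 3.4.** The formula for $C$ is an aperiodic counterpart of the horizon formula for periodic Lorentz gases, which was conjectured by Dettmann [De12] and proved by Nándori, Szász and Varjú [NSV14].

## 4 Examples

### 4.1 Extremal density and typical windows

The set $\Lambda(A)$ has *maximal density* if $\#(\Lambda(A)\cap B_T)/|B_T|\to m_H(\overline A)$. In that case every $f\in C_c(H)$ with $f\ge1_{\overline A}$ satisfies
$$\|f^\star-1_{\Lambda(A)}\|=\textstyle\int f\,dm_H-m_H(\overline A),$$
which can be made arbitrarily small. *Minimal density* means that the limit is $m_H(\operatorname{int}A)$, and then one uses $0\le f\le1_{\operatorname{int}A}$. This proves Corollary 1a.

For part b, choose compact sets $K_j$ and relatively compact open sets $U_j$ with $K_j\subset A\subset U_j$ and $m_H(U_j\setminus K_j)\to0$. Choose $f_j\in C_c(H)$ with $1_{K_j}\le f_j\le1_{U_j}$. By [Mo02, Thm. 1], for almost every $h$ and all $j$, the set $\Lambda((U_j\setminus K_j)-h)$ has density $m_H(U_j\setminus K_j)$. For these $h$ the functions $f_j(h+\cdot)$ approximate $\Lambda(A-h)$.

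### 4.2 Besicovitch almost periodic sets

A uniformly discrete set $\mathcal P$ is *Besicovitch almost periodic* if, for each $\phi\in C_c(G)$, the function $\delta_{\mathcal P}*\phi$ can be approximated by trigonometric polynomials in the upper mean along $(B_T)$. See [LSS20] for the relation to pure point diffraction.

Let such a set lie in a Meyer set. By Meyer's theorem [Me72, Mo97], $\mathcal P\subset\Lambda(K)$ for some scheme as in Section 2.1 and some compact $K$. Choose $\kappa\in C_c(H)$ with $1_K\le\kappa\le1$, and put $M=\Lambda(\operatorname{supp}\kappa)$. Choose an even $\phi$ with $\phi*\phi(0)=1$ and with support so small that $1_{\mathcal P}=\delta_{\mathcal P}*\phi*\phi$ on $M$. As $M$ is uniformly discrete, every trigonometric polynomial $Q$ satisfies
$$\sum_{p\in M\cap B_T}|1_{\mathcal P}(p)-Q*\phi(p)|\le \mathrm{const}\int_{B_{T+1}}|\delta_{\mathcal P}*\phi-Q|.$$
Hence there are real trigonometric polynomials $Q_n$ with $\|1_{\mathcal P}-\kappa^\star Q_n\|\to0$.

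Let $k_1,k_2,\dots$ be their frequencies, and let $H'$ be the closure of the image of
$$\mathscr L\to H\times(\mathbb R/\mathbb Z)^{\mathbb N},\qquad \ell\mapsto\ell'=\big(\ell_H,(k_j\cdot\ell_G)_j\big).$$
The projection $H'\to H$ is proper, so $\{(\ell_G,\ell')\}$ is a cocompact lattice in $G\times H'$. In this scheme $\kappa^\star Q_n=f_n^\star$ with $f_n\in C_c(H')$. This proves Corollary 1c.

### 4.3 Visible lattice points

Let $M_0\in\mathrm{SL}(d,\mathbb R)$ and $\mathcal V=\{nM_0:n\in\mathbb Z^d,\ \gcd(n)=1\}$.

**Theorem 3.** *The set $\mathcal V$ is admissible with a one-point space of marks, so that the limit of $(\xi_j^{(\rho)},v_j^{(\rho)})_j$ is itself a second-order Markov process. The limit in [P2] is obtained from a Haar random unimodular lattice by deleting the origin and, independently for each prime $p$, one uniformly chosen nonzero class modulo $p$. Moreover,*
$$F(\xi)\sim\frac{\pi^{(d-1)/2}}{2^d\,d\,\Gamma(\frac{d+3}2)\,\zeta(d)}\cdot\frac1\xi .$$

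The constant is the one found in [MS11b] for the full lattice. For $d=2$ it equals $1/\pi^2$.

*Proof.* Take $H=\widehat{\mathbb Z}^d$, $\mathscr L=\{(nM_0,n):n\in\mathbb Z^d\}$ and $K=W=\prod_p(\mathbb Z_p^d\setminus p\mathbb Z_p^d)$. Then $\mathcal V=\Lambda(W)$ has density $1/\zeta(d)=m_H(W)$, so Theorems 1 and 2 apply.

If $\psi(x,h)$ depends on $h$ only modulo $N$, then $g\mapsto\sum_n\psi(ng,n)$ is a continuous function on the quotient of $\mathrm{SL}(d,\mathbb R)$ by the principal congruence subgroup of level $N$. The points $M_0g_{\rho,v}$ equidistribute in this quotient [MS10, Sec. 5]. Since $\mathrm{SL}(d,\mathbb Z)$ maps onto $\mathrm{SL}(d,\mathbb Z/N\mathbb Z)$, it follows that in law
$$\mathscr L_\infty=\{(nM,nU):n\in\mathbb Z^d\}.$$
Here $M$ is Haar distributed in a fundamental domain for $\mathrm{SL}(d,\mathbb Z)$, and $U$ is an independent Haar element of $\mathrm{SL}(d,\widehat{\mathbb Z})$.

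The latter group acts transitively on $W$. Hence, for every $h\in W$, the vector $hU^{-1}$ is uniform on $W$. The set underlying $\Xi_h$ is $\{nM:n\ne0,\ hU^{-1}+n\in W\}$, and it has the law described in the theorem. As this law does not depend on $h$, all six hypotheses remain true when the marks are forgotten.

In the same way, $\Xi$ is a uniformly translated Haar random lattice, from which one uniformly chosen class modulo each prime is deleted. We claim that almost surely no lattice line $n_0+\mathbb Zn_1$ with primitive $n_1$ is deleted entirely. Indeed, given the classes for $p\le N$, the Chinese remainder theorem provides a point of the line that avoids them. This point is deleted by a larger prime with probability at most $\sum_{p>N}p^{-d}$, and $N$ is arbitrary.

By Theorem 2, only normals of lattice hyperplanes contribute to $C$. By the claim, the corresponding corridors are those of the full lattice. A primitive dual vector $\pm k$ gives corridors of width $1/|k|$, and one of them contains $B_1$ with probability $(1-2|k|)_+$. Siegel's mean value formula for primitive vectors yields
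$$C=\frac{\beta_d}{2\zeta(d)}\int_{|k|<1/2}\frac{(1-2|k|)^2}{|k|}\,dk=\frac{\pi^{(d-1)/2}}{2^d\,d\,\Gamma(\frac{d+3}2)\,\zeta(d)}.\qquad\square$$

## 5 Basic observations

**Lemma 5.1.** *Let $\mathcal P\subset\Lambda(K)$ be approximable. There are a Borel set $W\subset K$, a compact set $K'\supset K$ and continuous functions $0\le f_n\le1_{K'}$ with $\|1_{\mathcal P}-f_n^\star\|\to0$ and $\|1_W-f_n\|_1\to0$. Moreover,*
$$T^{-d}\sum_{p\in\mathcal P}\delta_{(p/T,p^\star)}\to m_G\times m_H|_W\quad\text{vaguely}.\tag{2}$$

*Proof.* Take any approximating sequence, truncate it at $0$ and $1$, and multiply it by a fixed $\kappa\in C_c(H)$ with $1_K\le\kappa\le1$. This does not increase $|1_{\mathcal P}-f_n^\star|$ at any point.

Since $\|f_n-f_m\|_1=\|f_n^\star-f_m^\star\|$, the sequence converges in $L^1(H)$. The limit is an indicator function $1_W$, because $f_n^\star(1-f_n^\star)\le|1_{\mathcal P}-f_n^\star|$. The same bound holds for $(\kappa'f_n)^\star$ whenever $0\le\kappa'\le1$ is continuous and vanishes on $K$. Hence we may take $W\subset K$.

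To prove (2), test against $\psi\in C_c(G\times H)$ supported in $B_a\times H$. Replacing $1_{\mathcal P}$ by $f_n^\star$ changes the left side asymptotically by at most $\|\psi\|_\infty|B_a|\,\|1_{\mathcal P}-f_n^\star\|$. Now apply (F1) and let $n\to\infty$. $\square$

We call a function on $G$ *axial* if it depends only on $x_1$ and $|x_\perp|$.

**Lemma 5.2** (Spherical averages). *Let $K'\ni0$ be compact, $M=\Lambda(K')$, and let $\phi\in C_c(G)$ be nonnegative and axial. For $w:M\to[0,1]$ and $q\in M$ put*
$$I_\rho(w,q)=\int\sum_{p\in M\setminus\{q\}}w(p)\,\phi\big((p-q)g_{\rho,v}\big)\,d\omega(v).$$

a) *If $f$ is continuous and $0\le f\le1_{K'}$, then $I_\rho(f^\star,0)\to\int\phi\cdot\int f$ as $\rho\to0$.*

b) *If $\|w_n\|\to0$, then for each $T$,*
$$\lim_{n\to\infty}\limsup_{\rho\to0}\sup_{q\in M\cap B_{TL}}I_\rho(w_n,q)=0.$$

*Proof.* Let $J_\rho(y)=\int\phi(yg_{\rho,v})\,d\omega(v)$. We only need $r=|y|\ge r_0$, where $r_0>0$ is a lower bound for distances in $M$. The vector $yR(v)$ has length $r$ and first coordinate $y\cdot v$. As $\phi$ is axial, we may replace it by $ru$ with $u$ uniform on the sphere. The substitution $z=ru_\perp/\rho$ gives
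$$J_\rho(y)=\frac{r^{1-d}}{s_dL}\sum_\pm\int\phi(\pm\eta r/L,z)\,\frac{dz}\eta,\qquad\eta=\big(1-\rho^2|z|^2/r^2\big)^{1/2},$$
where $s_d$ is the area of $S^{d-1}$. On the support of the integrand, $\eta=1+O(\rho^2)$.

Hence there is a constant $a$ such that, for small $\rho$, we have $J_\rho(y)\le aL^{-1}r^{1-d}$, and $J_\rho(y)=0$ if $r>aL$. By uniform discreteness, the points with $|p-q|\le\delta L$ contribute $O(\delta)$ to $I_\rho(w,q)$, uniformly in $q$ and $w$. If $q\in B_{TL}$, the remaining points contribute at most
$$a\,\delta^{1-d}L^{-d}\sum_{p\in B_{(T+a)L}}w(p).$$
Letting $\rho\to0$, then $n\to\infty$ and then $\delta\to0$ proves b).

Uniformly for $|x|\ge\delta$ we also have
$$L^dJ_\rho(Lx)\to\Phi(x):=s_d^{-1}|x|^{1-d}\sum_\pm\int\phi(\pm|x|,z)\,dz.$$
Since $\int\Phi=\int\phi$, part a) follows from (F1). $\square$

## 6 The limit lattice: Proof of Proposition 3.1

Let $\Theta_\rho$ be the counting measure of $(\mathscr L\setminus\{0\})g_{\rho,v}$.

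**a)** By Lemma 5.2a, these random measures are tight along every sequence $\rho\to0$ when $\lambda=\omega$. By absolute continuity, the same holds for every $\lambda\ll\omega$. It remains to identify the limit points.

Call $\psi\in C_c(G\times H)$ *elementary* if there are an open subgroup $H_0\subset H$ and a compact subgroup $N\subset H_0$ such that $\psi$ vanishes outside $G\times H_0$, $\psi$ is $N$-invariant, and $H_0/N$ is a compactly generated Lie group. Every $\psi\in C_c(G\times H)$ is a uniform limit of elementary functions supported in one compact set. Indeed, choose a compactly generated open $H_0$ with $\operatorname{supp}\psi\subset G\times H_0$. By the structure theorem for such groups, $H_0$ contains arbitrarily small subgroups $N$ of the required kind, and we average $\psi$ over them.

Let $\psi$ be elementary. The group $\mathscr L\cap(G\times H_0)$ is a cocompact lattice in $G\times H_0$. It maps injectively onto a cocompact lattice in $G\times H_0/N$. Write $H_0/N=A/D$, where $A=\mathbb R^i\times\mathbb Z^j\subset\mathbb R^{i+j}$ and $D$ is discrete. The preimage of our lattice in $G\times A$ is a full lattice $\mathscr M$ in $\mathbb R^{d+i+j}$.

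Choose a function in $C_c(G\times A)$ whose sum over $D$ equals $\psi$, and extend it to $\psi_0\in C_c(\mathbb R^{d+i+j})$. Then
$$\sum_{\ell\in\mathscr L}\psi(\ell g)=\sum_{z\in\mathscr Mg}\psi_0(z)\qquad\text{for all }g\in\mathrm{SL}(d,\mathbb R).$$
The right side is a continuous function of the lattice $\mathscr Mg$. By (F3), $\Theta_\rho(\psi)$ has a limit law. This law does not depend on $\lambda$, and it does not change when $\psi$ is composed with an element of $\mathrm{SL}(d,\mathbb R)$.

By approximation and (F2), all limit points of $\Theta_\rho$ have the same law. So $\Theta_\rho\Rightarrow\Theta$ for an $\mathrm{SL}(d,\mathbb R)$-invariant point process $\Theta$. We show in b) that $\delta_0+\Theta$ is the counting measure of a subgroup.

**b)** Lemma 5.2a and Fatou's lemma give $\mathbb E\,\Theta(\phi\otimes f)\le\int\phi\cdot\int f$ for nonnegative test functions with $\phi$ axial. The measure $B\mapsto\mathbb E\,\Theta(1_B\otimes f)$ is therefore locally finite and has no atom at $0$. It is $\mathrm{SL}(d,\mathbb R)$-invariant, and hence a multiple of $m_G$, as in Veech's treatment of Siegel measures [Ve98]. The multiple is at most $\int f$. This proves
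$$\mathbb E\,\Theta\le m_G\times m_H.$$

Realise the convergence along a sequence almost surely, by Skorokhod's theorem. If $z,z'$ are two atoms of $\delta_0+\Theta$, counted with multiplicity, they are limits of distinct points of the approximating lattices. So $z-z'$ is an atom of $\Theta$. As $\Theta(\{0\})=0$ almost surely, $\delta_0+\Theta$ is the counting measure of a discrete subgroup $\mathscr L_\infty$.

**c)** Fix a continuous radial probability density $\chi$ supported in $B_{1/2}$, and put $\chi_r=r^{-d}\chi(\cdot/r)$. Let $f_1,f_2\ge0$ be bounded Borel functions on $H$ with compact support, and let $\psi_i=\chi_r\otimes f_i$. For a discrete set $\mathscr M\subset G\times H$ define
$$\Delta_r(\mathscr M)=\sup_{y\in G\times H}\Big|\sum_{z\in\mathscr M}\psi_1*\psi_2(y+z)-\int f_1\cdot\int f_2\Big|.$$
We claim that
$$\mathbb E\,\Delta_r(\mathscr L_\infty)\le r^{-d}\|\chi\|_2^2\,\|f_1\|_2\|f_2\|_2.\tag{3}$$

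Let $\mathscr M$ be a lattice of covolume one. The periodisation of $\psi_1*\psi_2$ is the convolution, on the torus, of the periodisations of $\psi_1$ and $\psi_2$. These have means $\int f_i$ and variances
$$\sigma_i^2=\sum_{z\in\mathscr M}\psi_i*\tilde\psi_i(z)-\Big(\int f_i\Big)^2,\qquad\tilde\psi_i(z)=\psi_i(-z).$$
So $\Delta_r(\mathscr M)\le\sigma_1\sigma_2$ by Cauchy–Schwarz. For $\mathscr M=\mathscr Lg_{\rho,v}$, Lemma 5.2a shows that $\int\sigma_i^2\,d\omega$ tends to the term with $z=0$, which is $\|\psi_i\|_2^2$. Since $\Delta_r$ is vaguely lower semicontinuous, (3) follows.

Now let $f_1=f_2$ be a probability density supported in a compact zero neighbourhood $V$. By (3), almost surely $\inf_{r\in\mathbb N}\Delta_r(\mathscr L_\infty)=0$. If $\Delta_r(\mathscr L_\infty)<1$, then $\mathscr L_\infty+B_r\times(V+V)=G\times H$. Letting $V$ run through a countable base, we obtain cocompactness and denseness of the projection. Integration over the torus shows that the reciprocal of the covolume differs from $1$ by at most $\Delta_r(\mathscr L_\infty)$. So the covolume is one. $\square$

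## 7 Admissibility: Proof of Theorem 1

Property [P1] is (2), and [Q1] follows from Proposition 3.1a. By Proposition 3.1b, almost surely no nonzero element of $\mathscr L_\infty$ has first coordinate zero. As $\mathscr L_\infty$ is a group, this gives [Q2].

**Continuity and [P2].** Let $f_n$ be as in Lemma 5.1. Extend a given $\psi\in C_c(G\times K)$ to an element of $C_c(G\times H)$, and choose an axial $\phi\in C_c(G)$ with $|\psi(x,\cdot)|\le\phi(x)$. Put
$$\psi_{n,h}(x,y)=\psi(x,h+y)\,f_n(h+y).$$
For fixed $n$, these functions have supports in one compact set and depend continuously on $h\in K$ in the supremum norm. Proposition 3.1b gives, for every $h\in K$,
$$\mathbb E\,|\Xi_h(\psi)-\Theta(\psi_{n,h})|\le\|1_W-f_n\|_1\int\phi.\tag{4}$$
So $h\mapsto\Xi_h(\psi)\in L^1$ is a uniform limit of continuous maps. Hence the law of $\Xi_h$ is continuous in $h$.

For $q\in\mathcal P$ we have $(q,q^\star)\in\mathscr L$, and therefore
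$$\Theta_\rho(\psi_{n,q^\star})=\sum_{p\ne q}f_n^\star(p)\,\psi\big((p-q)g_{\rho,v},p^\star\big).$$
It follows that
$$\int|\Xi_{q,\rho}(\psi)-\Theta_\rho(\psi_{n,q^\star})|\,d\omega\le I_\rho\big(|1_{\mathcal P}-f_n^\star|,q\big).\tag{5}$$

Let $\rho_j\to0$ and $q_j\in\mathcal P\cap B_{T\rho_j^{1-d}}$ with $q_j^\star\to h$. For fixed $n$, Proposition 3.1a shows that $\Theta_{\rho_j}(\psi_{n,q_j^\star})$ converges in distribution to $\Theta(\psi_{n,h})$. By (5) and Lemma 5.2b, its difference from $\Xi_{q_j,\rho_j}(\psi)$ tends to zero in $\omega$-probability when first $j\to\infty$ and then $n\to\infty$. The same holds in $\lambda$-probability, since $\lambda\ll\omega$. Together with (4), this proves $\Xi_{q_j,\rho_j}\Rightarrow\Xi_h$. We also have $\Xi_{q_j^\star}\Rightarrow\Xi_h$. As $K$ is compact, [P2] follows.

**Property [Q3].** Given $\varepsilon>0$, choose a probability density $\kappa\in C_c(H)$ with $\|1_W-1_W*\kappa\|_1\le\varepsilon$. Consider
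$$Y=\sum_{\ell\in\mathscr L_\infty\setminus\{0\}}\chi_r*\chi_r(\ell_G-x)\,1_W(h+\ell_H).$$
By Proposition 3.1b, replacing $1_W$ by $1_W*\kappa$ changes $Y$ by at most $\varepsilon$ in the mean. Adding the term $\ell=0$ changes it by at most $r^{-d}\|\chi\|_2^2$. So (3), with $f_1=1_W$ and $f_2=\kappa$, gives
$$\mathbb E|Y-c|\le\varepsilon+O_\kappa(r^{-d})$$
uniformly in $x$ and $h$. If $\Xi_h$ misses $(x+B_r)\times K$, then $Y=0$. Markov's inequality now yields [Q3].

**Part b).** The passage from scatterers to macroscopic initial points is carried out in [MS24, Sec. 2.5] under hypothesis [P3]. We argue directly, since we want to deduce [P3]. By approximation in $L^1$, we may assume that $(q,v)$ has a density $u\in C_c(G\times S^{d-1})$.

Let $\phi\in C_c(G)$ be nonnegative, let $N_\rho=\sum_{p\in\mathcal P}\phi((p-Lq)g_{\rho,v})$, and put $\gamma(s)=(1-e^{-s})/s$ with $\gamma(0)=1$. Expand the first factor of $1-e^{-N_\rho}=N_\rho\,\gamma(N_\rho)$, and substitute $x=(p-Lq)g_{\rho,v}$ in the term belonging to $p$. Then $q=p/L-x_1v+O(\rho^d)$, so that up to $o(1)$,
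$$\mathbb E(1-e^{-N_\rho})=\int\phi(x)\,L^{-d}\sum_{p\in\mathcal P}\int u\big(\tfrac pL-x_1v,v\big)\,\gamma\big(\phi(x)+\Xi_{p,\rho}(\phi_x)\big)\,d\omega(v)\,dx.$$
Here $\phi_x(x',h)=\phi(x+x')$.

Only points $p\in B_{TL}$ contribute, for some fixed $T$. For fixed $x$, the functions $v\mapsto u(a-x_1v,v)$ with $|a|\le T$ form a compact subset of $C(S^{d-1})$. By [P2] we may therefore replace the factor $\gamma(\cdots)$ by $\mathbb E\,\gamma(\phi(x)+\Xi_{p^\star}(\phi_x))$, with an error in the inner integral that tends to zero uniformly in $p$. This expectation is continuous in $p^\star$. Hence (2) and dominated convergence give
$$\mathbb E(1-e^{-N_\rho})\to\mathbb E\int_{G\times W}\phi(x)\,\gamma\big(\phi(x)+\Xi_h(\phi_x)\big)\,dx\,dm_H(h).$$
Since $\mathscr L_\infty$ has covolume one, folding the integral onto its torus turns the right side into $\mathbb E[\Xi(\phi)\gamma(\Xi(\phi))]=\mathbb E(1-e^{-\Xi(\phi)})$. By (F2), this proves b).

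**Property [P3].** Let $A\subset G$ be bounded Borel, and put $\psi=1_{A\times W}$. Unfolding and Proposition 3.1b give
$$\mathbb E[\Xi(A)\mid\mathscr L_\infty]=c|A|,\qquad\mathbb E\,\Xi(A)^2=\mathbb E\sum_{\ell\in\mathscr L_\infty}\psi*\tilde\psi(\ell)\le c|A|+c^2|A|^2.\tag{6}$$
By Cauchy–Schwarz,
$$\mathbb P(\Xi(A)=0)\le\frac1{1+c|A|}.\tag{7}$$
This is the second moment argument used for random lattices in [AM09]. Almost surely $\Xi(\partial Z_\xi)=0$, so the probabilities of missing $Z_\xi$ converge in b). Thus (7) implies [P3]. $\square$

## 8 Corridors: Proof of Theorem 2

The events $\{\xi_1^{(\rho)}>\xi\}$ and $\{(\mathcal P-Lq)g_{\rho,v}\cap Z_\xi=\emptyset\}$ differ only if $Lq$ or $L(q+\xi v)$ lies within distance $\rho$ of $\mathcal P$. This has probability $o(1)$. So the first assertion follows from Theorem 1b and (7).

**Preparations.** A nonzero $k=(k_G,k_H)\in\mathscr L_\infty^\perp\subset\mathbb R^d\times\widehat H$ has $k_G\neq0$, by Proposition 3.1c. Put $a(k)=|\widehat{1_W}(k_H)|^2$. By Parseval's identity, the conditional variance of $\Xi(A)$ given $\mathscr L_\infty$ is
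$$\sum_{k\ne0}a(k)\,|\widehat{1_A}(k_G)|^2.\tag{8}$$
By (6), its expectation is at most $c|A|$.

Taking small balls for $A$, we see that $\mathbb E\sum_{k\ne0}a(k)1_E(a(k))\,\delta_{k_G}$ is locally finite for each Borel set $E\subset(0,\infty)$. This measure is also $\mathrm{SL}(d,\mathbb R)$-invariant. Hence there is a finite measure $\sigma$ on $(0,\infty)$ such that, for Borel functions $\Psi\ge0$,
$$\mathbb E\sum_{k\ne0}a(k)\,\Psi(k_G,a(k))=\iint\Psi(x,t)\,dx\,d\sigma(t).\tag{9}$$

Let $Z_{\xi,v}=Z_\xi R(v)^{-1}$ be the tube in direction $v$. Let $\pi_\xi(v)$ be the conditional probability, given $\mathscr L_\infty$, that $\Xi$ misses it. By rotation invariance,
$$F(\xi)=\mathbb E\int\pi_\xi\,d\omega.$$
For $r>1$ put
$$E_r=\{k\in\mathscr L_\infty^\perp:\ 1/r\le|k_G|\le r,\ a(k)\ge1/r\}.$$
By (9), $\mathbb E\,\#E_r<\infty$. Let $\mathcal N_r$ consist of the unit vectors $k_G/|k_G|$ with $k\in E_r$, taken up to sign. Let $V_{r,\xi}$ be the union of the zones $\{v:|v\cdot n|\le r^2/\xi\}$ with $n\in\mathcal N_r$.

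**Step 1: directions outside the zones.** Let $\xi\ge1$, and write $k_GR(v)=(z_1/\xi,z_\perp)$. Then $\widehat{1_{Z_{\xi,v}}}(k_G)=\xi\,\widehat{1_{Z_1}}(z)$.

Suppose that $v\notin V_{r,\xi}$. Each $k\in E_r$ then has $|z_1|>r$. Consequently every $k\ne0$ with $a(k)>0$ satisfies $(z,a(k))\in D_r$, where
$$D_r=\{(z,t):\ t<1/r\ \text{ or }\ |z_\perp|<1/r\ \text{ or }\ |z|>r\}.$$
The conditional mean of $\Xi(Z_{\xi,v})$ is $\xi/\bar\xi$. So Chebyshev's inequality, (8) and (9) give
$$\xi\,\mathbb E\int_{S^{d-1}\setminus V_{r,\xi}}\pi_\xi\,d\omega\le\bar\xi^{\,2}\iint_{D_r}|\widehat{1_{Z_1}}(z)|^2\,dz\,d\sigma(t).\tag{10}$$
The right side does not depend on $\xi$, and it tends to zero as $r\to\infty$.

**Step 2: directions inside one zone.** Fix $\mathscr L_\infty$ and a unit vector $n$. Write
$$v=\sqrt{1-\tau^2/\xi^2}\;u+\frac\tau\xi\,n,\qquad d\omega(v)=\frac{\beta_d}\xi\Big(1-\frac{\tau^2}{\xi^2}\Big)^{(d-3)/2}d\tau\,d\omega'(u),\tag{11}$$
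where $\omega'$ is the uniform probability measure on the unit sphere of $n^\perp$. The tube $Z_{\xi,v}$ lies in the slab
$$S(n,\tau)=\{x:\ \min(0,\tau)-1<x\cdot n<\max(0,\tau)+1\}.$$
Let $\pi(n,\tau)$ be the conditional probability that $\Xi$ misses this slab. We claim that for $\omega'$-almost every $u$ and every $\tau$,
$$\pi_\xi(v)\to\pi(n,\tau)\qquad(\xi\to\infty).\tag{12}$$

As $\mathscr L_\infty^\perp$ is countable, almost every $u$ satisfies $k_G\cdot u\ne0$ whenever $k_G\notin\mathbb Rn$. Fix such a $u$. By Fourier expansion, a measurable subset of the torus that is invariant under $\mathbb Ru$ is invariant under all of $n^\perp$, up to null sets.

Let $b$ be an open ball with rational radius and centre in $\mathbb Qn$. By Birkhoff's theorem, the set $\{t>0:\Xi(b+tu)>0\}$ almost surely has a density $\delta_b$. This density is the conditional probability of $\{\Xi(b)>0\}$ given the invariant $\sigma$-algebra. On the event $\{\delta_b=0\}$ we therefore have $\Xi(b)=0$ almost surely. That event is invariant under $n^\perp$, and countably many translates of $b$ along $n^\perp$ cover $b+n^\perp$. Hence almost surely, for all such balls,
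$$\Xi(b+n^\perp)>0\quad\Longrightarrow\quad\delta_b>0.$$

Suppose now that $\Xi$ has a point $x\in S(n,\tau)$. Choose $\theta\in(0,1)$ with $|x\cdot n-\theta\tau|<1$. Then choose $b$ as above with $x\in b+n^\perp$ and $\overline b\subset B_1+\theta\tau n$. We have $\theta'\xi v=\theta'\xi u+\theta'\tau n+O(1/\xi)$. So for all $\theta'$ in a small interval $J$ about $\theta$, and all large $\xi$,
$$b+\theta'\xi u\subset B_1+\theta'\xi v\subset Z_{\xi,v}.$$
Since $\delta_b>0$, for each large $\xi$ there is a $t\in\xi J$ with $\Xi(b+tu)>0$. Thus $\Xi$ meets $Z_{\xi,v}$ for all large $\xi$. This proves (12).

**Step 3: summation.** Two zones with non-parallel normals $n,n'$ intersect in measure $o(1/\xi)$. This follows from (11), because $u\cdot n'\ne0$ for almost every $u\in n^\perp$. By (11) and (12),
$$\xi\int_{V_{r,\xi}}\pi_\xi\,d\omega\ \to\ \beta_d\sum_{n\in\mathcal N_r}\int_{-r^2}^{r^2}\pi(n,\tau)\,d\tau.$$
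For $\xi\ge2r^2$ the left side is $O(r^2\,\#E_r)$, so we may take expectations. Combining this with (10) and letting $r\to\infty$, we obtain
$$\lim_{\xi\to\infty}\xi F(\xi)=\beta_d\,\mathbb E\sum_{n\in\mathcal N}\int_{\mathbb R}1_{\{\Xi(S(n,\tau))=0\}}\,d\tau,\qquad\mathcal N=\bigcup_r\mathcal N_r.\tag{13}$$
The limit is at most $\bar\xi$, by (7). The integral equals $w(S)-2$ if there is a corridor $S\supset B_1$ with normal $n$, and it vanishes otherwise.

We next check that other normals do not contribute. For any realisation of $\Xi$, applying (11) to finitely many corridors at a time shows that
$$\liminf_{\xi\to\infty}\ \xi\,\omega\{v:\Xi(Z_{\xi,v})=0\}\ge\beta_d\sum_{S\supset B_1}(w(S)-2),$$
where now all corridors are admitted. By Fatou's lemma, the expectation of the left side is at most the limit in (13). So the complete sum agrees almost surely with the sum over $\mathcal N$, and the limit equals $C$.

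**Step 4: positivity.** Let $O\subset\widehat H$ be the open set of characters $\chi$ with $|\chi-1|<1$ on $K$. Choose a zero neighbourhood $O'$ with $O'-O'\subset O$. The set $\mathbb R^d\times O'$ has infinite measure, and $\mathscr L_\infty^\perp$ is cocompact. Hence $\mathscr L_\infty^\perp$ contains some $k\ne0$ with $k_H\in O$.

Consider the event that there is such a $k$ with $|k_G|<1/10$. Countably many of its $\mathrm{SL}(d,\mathbb R)$-translates cover almost all outcomes, so it has positive probability.

The character $k$ is constant on $y+\mathscr L_\infty$. Therefore, modulo one, the numbers $k_G\cdot x$ with $x\in\Xi$ lie in an arc of length $1/3$. The position of this arc is uniformly distributed. On the above event, $\Xi$ thus misses a periodic family of slabs of width greater than $6$, and with positive probability one of them contains $B_1$. Hence $C>0$. $\square$

## 9 Outlook

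**Explicit constants.** Theorem 2 reduces the computation of $C$ to a question about corridors of the limit lattice. For the Penrose and Ammann–Beenker vertex sets this should lead to expressions involving a Dedekind zeta value and the widths of the window. We have not carried out this computation.

**Continuous spectrum.** Our argument does not apply to Meyer sets with a continuous diffraction component, such as those built from the Thue–Morse or Rudin–Shapiro sequences. Their indicator functions cannot be approximated in density by functions on an internal group.

## References

[AM09] J. Athreya, G. Margulis, Logarithm laws for unipotent flows I, *J. Mod. Dyn.* 3 (2009).

[BBS83] C. Boldrighini, L. Bunimovich, Ya. Sinai, On the Boltzmann equation for the Lorentz gas, *J. Stat. Phys.* 32 (1983).

[BGW98] J. Bourgain, F. Golse, B. Wennberg, On the distribution of free path lengths for the periodic Lorentz gas, *Comm. Math. Phys.* 190 (1998).

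[BHS17] M. Baake, C. Huck, N. Strungaru, On weak model sets of extremal density, *Indag. Math.* 28 (2017).

[BMP00] M. Baake, R. Moody, P. Pleasants, Diffraction from visible lattice points and $k$th power free integers, *Discrete Math.* 221 (2000).

[BMS98] M. Baake, R. Moody, M. Schlottmann, Limit-(quasi)periodic point sets as quasicrystals with $p$-adic internal spaces, *J. Phys. A* 31 (1998).

[CG10] E. Caglioti, F. Golse, On the Boltzmann–Grad limit for the two dimensional periodic Lorentz gas, *J. Stat. Phys.* 141 (2010).

[De12] C. Dettmann, New horizons in multidimensional diffusion: the Lorentz gas and the Riemann hypothesis, *J. Stat. Phys.* 146 (2012).

[EB17] D. El-Baz, Spherical equidistribution in adelic lattices and applications, arXiv:1710.07944.

[Ka17] O. Kallenberg, *Random Measures, Theory and Applications*, Springer, 2017.

[KR18] G. Keller, C. Richard, Dynamics on the graph of the torus parametrization, *Ergodic Theory Dynam. Systems* 38 (2018).

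[LSS20] D. Lenz, T. Spindeler, N. Strungaru, Pure point diffraction and mean, Besicovitch and Weyl almost periodicity, arXiv:2006.10821.

[Me72] Y. Meyer, *Algebraic Numbers and Harmonic Analysis*, North-Holland, 1972.

[Mo97] R. Moody, Meyer sets and their duals, in *The Mathematics of Long-Range Aperiodic Order*, Kluwer, 1997.

[Mo02] R. Moody, Uniform distribution in model sets, *Canad. Math. Bull.* 45 (2002).

[MS10] J. Marklof, A. Strömbergsson, The distribution of free path lengths in the periodic Lorentz gas and related lattice point problems, *Ann. of Math.* 172 (2010).

[MS11a] J. Marklof, A. Strömbergsson, The Boltzmann–Grad limit of the periodic Lorentz gas, *Ann. of Math.* 174 (2011).

[MS11b] J. Marklof, A. Strömbergsson, The periodic Lorentz gas in the Boltzmann–Grad limit: asymptotic estimates, *Geom. Funct. Anal.* 21 (2011).

[MS14] J. Marklof, A. Strömbergsson, Free path lengths in quasicrystals, *Comm. Math. Phys.* 330 (2014).

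[MS15] J. Marklof, A. Strömbergsson, Visibility and directions in quasicrystals, *Int. Math. Res. Not.* (2015).

[MS24] J. Marklof, A. Strömbergsson, Kinetic theory for the low-density Lorentz gas, *Mem. Amer. Math. Soc.* 294 (2024), arXiv:1910.04982.

[NSV14] P. Nándori, D. Szász, T. Varjú, Tail asymptotics of free path lengths for the periodic Lorentz process: on Dettmann's geometric conjectures, *Comm. Math. Phys.* 331 (2014).

[PS23] M. Palmer, A. Strömbergsson, The Boltzmann–Grad limit of the Lorentz gas in a union of lattices, arXiv:2304.05458.

[Sc98] M. Schlottmann, Cut-and-project sets in locally compact Abelian groups, in *Quasicrystals and Discrete Geometry*, AMS, 1998.

[Ve98] W. Veech, Siegel measures, *Ann. of Math.* 148 (1998).

[We12] B. Wennberg, Free path lengths in quasi crystals, *J. Stat. Phys.* 147 (2012).
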